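\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\k{\kappa}

\begin{document}

\title[Power-logconcavity of the ground state: a short proof]{A short proof of the power-logconcavity\\ of the Laplacian ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $u$ be the ground state of the Dirichlet Laplacian in a bounded convex domain, with $\max u=1$. Crasta and Fragal\`a have shown that $(-\log(\k u))^{1/2}$ is convex whenever $\k$ does not exceed an explicit threshold, determined by the diameter and the first eigenvalue. We obtain their theorem, with the same threshold, by differentiating an explicit function of two points at its maximum. The proof uses neither convex envelopes nor viscosity solutions and needs no smoothness of the boundary. Its only non-elementary ingredient is the logconcavity of $u$.
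\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Brascamp and Lieb \cite{BL}, the first Dirichlet eigenfunction $u$ of a bounded convex domain is logconcave. Andrews and Clutterbuck \cite{AC} made this property quantitative in their proof of the fundamental gap conjecture.

A refinement of another kind is due to Ishige, Salani and Takatsu \cite{IST}. For $\alpha\in(0,1]$ put $L_\alpha(s):=-(-\log s)^\alpha$, and call $u$ \emph{$\alpha$-logconcave} if $L_\alpha(\k u)$ is concave for all small $\k>0$. They proved that the Dirichlet heat flow preserves $(1/2)$-logconcavity. This does not settle the case of the ground state, because the admissible range of $\k$ could shrink to nothing for large times. That case was settled by Crasta and Fragal\`a \cite[Theorem 1]{CF}, and the purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Crasta--Fragal\`a]\label{t:main}
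Let $\Om\subset\R^n$ be open, bounded and convex, with diameter $D_\Om$ and first Dirichlet eigenvalue $\lambda_1(\Om)$. Let $u$ be the positive first eigenfunction with $\max_{\overline\Om}u=1$. If
\[
0<\k\le\overline\k(\Om):=\exp\Big[-\frac32\Big(\frac{\lambda_1(\Om)D_\Om^2}{\pi^2}-1\Big)\Big],
\]
then $L_{1/2}(\k u)$ is concave in $\Om$. In particular, $u$ is $(1/2)$-logconcave.
\end{theorem}

\begin{remark}
For $n\ge2$, the diameter enters the argument only through the bound $\nabla^2(-\log u)\ge \mu I$ with $\mu=\pi^2/D_\Om^2$. If this bound holds with a larger $\mu$, the same proof gives the larger threshold $\exp[-\frac32(\lambda_1(\Om)/\mu-1)]$. We do not address the optimal threshold.
\end{remark}

The proof in \cite{CF} applies the method of Alvarez, Lasry and Lions \cite{ALL} to $w:=(-\log(\k u))^{1/2}$. The estimate of \cite{AC} is used to show that the convex envelope of $w$ is a viscosity supersolution of the equation for $w$. Since no comparison principle is available, the envelope is then turned into a competitor for the Rayleigh quotient, by means of Alexandrov's theorem and a global gradient bound, and the simplicity of $\lambda_1(\Om)$ gives the conclusion. Qin, Sun and Wang \cite{QSW} have extended this scheme to all $\alpha\le1/2$ and to the Ornstein--Uhlenbeck operator, with a smaller threshold in the case considered here. We know of no other proof.

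We work instead with the function
\begin{equation}\label{f:Psi}
\Psi(x,y):=\frac{2}{w(x)+w(y)}-\frac{1}{w\big(\frac{x+y}{2}\big)}\,,\qquad x,y\in\Om .
\end{equation}
It has the sign of Korevaar's concavity function $w(\frac{x+y}2)-\frac12(w(x)+w(y))$, see \cite{Kor}. Its advantage is that the first term tends to zero at the boundary, so a positive supremum is automatically attained in the interior. At a maximum point $w$ has the same gradient at $x$ and at $y$, and this forces the gradient to be large. For such gradients the equation for $1/w$ does have the monotonicity required by a comparison argument, and the second derivative test gives a contradiction.

Two ideas are taken from \cite{CF}: the use of improved logconcavity to bound the gradient from below, and the convexity of $s\mapsto s/(s^2+a)$, which determines the threshold. The device of moving $x$ and $y$ at different speeds comes from Kennington's concavity maximum principle \cite{Ken}. What we add is the use of \eqref{f:Psi} and of the monotonicity just mentioned, which replace the convex envelope and the whole variational step. We also give a short proof of the part of \cite{AC} that is needed, so that the argument rests on \cite{BL} alone.

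Section \ref{sec:prel} contains this preliminary estimate, and Section \ref{sec:proof} the proof of Theorem \ref{t:main}.

\section{Preliminaries}\label{sec:prel}

From now on $\Om$ and $u$ are as in Theorem \ref{t:main}, and
\[
\lambda:=\lambda_1(\Om),\qquad D:=D_\Om,\qquad \mu:=\frac{\pi^2}{D^2},\qquad v:=-\log u .
\]
The function $u$ is smooth and positive in $\Om$, continuous on $\overline\Om$, and zero on $\partial\Om$. Hence $v\ge0$, the sublevel sets of $v$ are compact subsets of $\Om$, and
\begin{equation}\label{f:v}
\Delta v=\lambda+|\nabla v|^2\qquad\text{in }\Om .
\end{equation}
By \cite[Theorem 6.1]{BL}, $v$ is convex.

The next lemma is the infinitesimal form of \cite[Theorem 1.5]{AC} (see \cite{GLL,Ni} for other proofs), and a reader content to quote it can go directly to Section \ref{sec:proof}. The second variations used below are those of \cite{AC}. We apply them to the values of $v$ at four collinear points, rather than to $\nabla v$ at two points, and in this way avoid any study of $u$ near the boundary.

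\begin{lemma}[Andrews--Clutterbuck]\label{l:AC}
We have $\nabla^2v\ge\mu I$ in $\Om$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1)$, and put $k:=\gamma\pi/D$ and $\delta:=2(1-\gamma)k^2$. The functions
\[
\psi(r):=-\gamma\log\cos(kr),\qquad
\chi(r):=\psi''(r)-\psi'(r)^2=\gamma k^2+\gamma(1-\gamma)k^2\tan^2(kr)
\]
are smooth and even on $[-D/2,D/2]$, and $\chi'=\delta\psi'/\cos^2(kr)\ge\delta\psi'$ on $[0,D/2]$. Therefore
\begin{equation}\label{f:chi}
\delta\,\big(\psi(t)-\psi(s)\big)\le\chi(t)-\chi(s)\qquad\text{for } |s|\le t\le D/2 .
\end{equation}
Write $F_r:=\frac12[v(z+re)+v(z-re)]$. Given $\theta\in(0,1)$, define
\[
\Phi(z,e,s,t):=\theta F_s-F_t+\psi(t)-\psi(s)\qquad\text{for } |e|=1,\quad |s|\le t,\quad z\pm te\in\Om .
\]
We claim that $\Phi\le(1-\theta)\lambda/\delta$.

We may assume that $\Phi$ is positive somewhere. The convexity of $v$ gives $F_s\le F_t$, so
\begin{equation}\label{f:coerc}
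\Phi\le-(1-\theta)F_t+\psi(t)-\psi(s).
\end{equation}
Thus, on the set where $\Phi\ge0$, the points $z\pm te$ stay in a fixed sublevel set of $v$. Hence $\Phi$ attains its maximum, and \eqref{f:coerc} shows that $|s|<t$ there.

At the maximum point write $\nabla v(z\pm re)=P_r\pm R_r$, and let $\perp$ denote the component orthogonal to $e$. Differentiating in $z$, $e$, $t$ and $s$, we get
\[
P_t=\theta P_s,\qquad tR_t^\perp=\theta sR_s^\perp,\qquad
\langle R_t,e\rangle=\psi'(t),\qquad\theta\langle R_s,e\rangle=\psi'(s).
\]
Since $\theta<1$ and $|s|<t$, it follows that
\[
\theta\big(|P_s|^2+|R_s|^2\big)-\big(|P_t|^2+|R_t|^2\big)\ge\psi'(s)^2-\psi'(t)^2 .
\]
Let $\Delta^\perp$ be the Laplacian in $z$ along the hyperplane orthogonal to $e$. By \eqref{f:v},
\[
(\Delta^\perp+\partial_r^2)F_r=\tfrac12\big[\Delta v(z+re)+\Delta v(z-re)\big]=\lambda+|P_r|^2+|R_r|^2 .
\]
The last two displays and the second derivative test yield
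\[
0\ge(\Delta^\perp+\partial_s^2+\partial_t^2)\Phi\ge-(1-\theta)\lambda+\chi(t)-\chi(s).
\]
By \eqref{f:coerc} and \eqref{f:chi}, we conclude that $\max\Phi\le\psi(t)-\psi(s)\le(1-\theta)\lambda/\delta$, as claimed.

Taking $s=0$ in the claim and letting $\theta\to1$, we find $F_t-v(z)\ge\psi(t)$. Divide by $t^2/2$ and let $t\to0$ to obtain $\langle\nabla^2v(z)e,e\rangle\ge\psi''(0)=\gamma^3\mu$. Finally, let $\gamma\to1$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{sec:proof}

For $\k\in(0,1)$ we set
\[
c:=-\log\k,\qquad w:=(v+c)^{1/2}=-L_{1/2}(\k u).
\]
Then $w\ge\sqrt c$, and $w\to+\infty$ at $\partial\Om$. Equation \eqref{f:v} becomes
\begin{equation}\label{f:w}
\Delta w=B(w,\nabla w),\qquad\text{where}\quad B(s,p):=\frac{(2s^2-1)|p|^2+\lambda/2}{s}\,.
\end{equation}
At the minimum point of $v$, \eqref{f:v} and Lemma \ref{l:AC} give $\lambda=\Delta v\ge n\mu$ (cf.\ \cite[Remark 3]{DP}). Hence, if $n\ge2$ and $\k\le\overline\k(\Om)$,
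\begin{equation}\label{f:c}
\lambda\ge2\mu,\qquad c\ge\frac32\Big(\frac\lambda\mu-1\Big)\ge\frac32\,.
\end{equation}

We prove that $w$ is convex in three steps.
\begin{itemize}
\item[--] Proposition \ref{p:slope} shows that $\nabla w$ cannot take a small value twice.
\item[--] Proposition \ref{p:mean} gives a differential inequality for an average of $w$ around two points with the same gradient.
\item[--] These two facts rule out a positive maximum of $\Psi$.
\end{itemize}

\begin{proposition}\label{p:slope}
Let $\k\in(0,1)$. If $|\nabla w(x)|^2<\mu/2$, then
\begin{equation}\label{f:tangent}
w(y)>w(x)+\langle\nabla w(x),y-x\rangle\qquad\forall y\in\Om\setminus\{x\}.
\end{equation}
Consequently, if $\nabla w(x)=\nabla w(y)=p$ with $x\ne y$, then $|p|^2\ge\mu/2$.
\end{proposition}

\begin{proof}
Let $\ell$ be the affine function tangent to $w$ at $x$. The function $w^2-\ell^2$ vanishes at $x$ together with its gradient. Its Hessian $\nabla^2v-2\nabla w(x)\otimes\nabla w(x)$ is positive definite by Lemma \ref{l:AC}. So $w^2>\ell^2$ in $\Om\setminus\{x\}$, which implies \eqref{f:tangent}. If the last assertion failed, we could add \eqref{f:tangent} to the same inequality with $x$ and $y$ exchanged, and obtain $0>0$.
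\end{proof}

\begin{proposition}\label{p:mean}
Let $n\ge2$ and $\k\le\overline\k(\Om)$. Suppose that $\nabla w(x)=\nabla w(y)=p$ with $x\ne y$, and put $m:=\frac12(w(x)+w(y))$. Then there are $\sigma,\tau>0$ with $\sigma+\tau=2$ such that the function
\[
M(\xi):=\tfrac12\big[w(x+\sigma\xi)+w(y+\tau\xi)\big],
\]
defined for small $\xi\in\R^n$, satisfies $M(0)=m$, $\nabla M(0)=p$ and $\Delta M(0)\le B(m,p)$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:slope} and \eqref{f:c}, the number $a:=\frac{\lambda}{4|p|^2}-\frac12$ satisfies $-\frac12<a\le\frac c3$. Hence, for $s\ge\sqrt c$,
\[
b(s):=B(s,p)=2|p|^2\,\frac{s^2+a}{s}>0,\qquad
\Big(\frac1b\Big)''(s)=\frac{s\,(s^2-3a)}{|p|^2(s^2+a)^3}\ge0 .
\]
Since $1/b$ is convex, the harmonic mean $h$ of $b(w(x))$ and $b(w(y))$ is at most $b(m)$. Choose $\sigma:=h/b(w(x))$ and $\tau:=h/b(w(y))$. Then $\sigma+\tau=2$, so $\nabla M(0)=p$, and by \eqref{f:w}
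\[
\Delta M(0)=\tfrac12\big[\sigma^2b(w(x))+\tau^2b(w(y))\big]=h\le b(m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $n\ge2$ and $\k\le\overline\k(\Om)$, and suppose that $w$ is not convex. Being continuous, $w$ is then not midpoint convex, so the function $\Psi$ in \eqref{f:Psi} is positive somewhere. Moreover $\Psi(x,y)\le2/(w(x)+w(y))$, and this bound tends to $0$ as $x$ or $y$ approaches $\partial\Om$. Thus $\Psi$ has a positive maximum at some $(x,y)\in\Om\times\Om$. With $z:=\frac12(x+y)$ and $m:=\frac12(w(x)+w(y))$, we have $w(z)>m$, and in particular $x\ne y$. The condition $\nabla\Psi(x,y)=0$ reads
\[
\frac{\nabla w(x)}{m^2}=\frac{\nabla w(y)}{m^2}=\frac{\nabla w(z)}{w(z)^2}=:q .
\]
So Propositions \ref{p:slope} and \ref{p:mean} apply with $p=m^2q$. Let $\sigma,\tau,M$ be given by the latter.

Set
\[
g(s):=(2s^3-3s)|q|^2+\frac{\lambda}{2s^3}\,.
\]
If a smooth positive function $f$ satisfies $f=s$ and $\nabla f=s^2q$ at some point, then at that point
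\begin{equation}\label{f:recip}
-\Delta\frac1f=\frac{\Delta f}{s^2}-2s|q|^2=g(s)+\frac{\Delta f-B(s,s^2q)}{s^2}\,.
\end{equation}
The function $\xi\mapsto\Psi(x+\sigma\xi,y+\tau\xi)=1/M(\xi)-1/w(z+\xi)$ has a maximum at $\xi=0$, so its Laplacian is nonpositive there. Applying \eqref{f:recip} to $w$ at $z$ and to $M$ at $0$, and using \eqref{f:w} and Proposition \ref{p:mean}, we get
\begin{equation}\label{f:contr}
g(w(z))=-\Big(\Delta\frac1w\Big)(z)\le-\Big(\Delta\frac1M\Big)(0)\le g(m).
\end{equation}
On the other hand, let $s>m$. Then $s^4|q|^2>|p|^2\ge\mu/2$ by Proposition \ref{p:slope}, while $2s^2-1>2c-1\ge3\lambda/\mu-4\ge\lambda/\mu$ by \eqref{f:c}. Therefore
\[
\frac{s^4}{3}\,g'(s)=(2s^2-1)\,s^4|q|^2-\frac\lambda2>0 .
\]
Since $w(z)>m$, this contradicts \eqref{f:contr}.

If $n=1$, then $\overline\k(\Om)=1$, and after a translation and a dilation $u=\cos x$ on $(-\frac\pi2,\frac\pi2)$. For $\k<1$ we have $2w^2\ge-\log\cos^2x\ge\sin^2x$, whence
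\[
4w^3w''=2w^2v''-(v')^2=\frac{2w^2-\sin^2x}{\cos^2x}\ge0 .
\]
The case $\k=1$ follows by letting $\k\to1$.
\end{proof}

\begin{remark}
Proposition \ref{p:slope} also gives the local result \cite[Theorem 3]{CF}, valid for every $\k\in(0,1)$. The classical bound $|\nabla u|^2+\lambda u^2\le\lambda$ (see \cite[Corollary 5.1]{Sp}) means that $|\nabla w|^2\le\lambda(u^{-2}-1)/(4w^2)$. The set $\Om_\k$ of that theorem is the set where the right-hand side is less than $\mu/2$. By \eqref{f:tangent}, $w$ agrees there with its convex envelope.
\end{remark}

\end{document}
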